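\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Pp}{\mathbb{P}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}_p}}
\newcommand{\Pb}{\bar{\mathbf{P}}_p}
\newcommand{\Eb}{\bar{\mathbf{E}}_p}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dep}{\operatorname{dep}}

\begin{document}
\title[Random walk on barely supercritical BRW: a short proof]{A short proof of the scaling limit for random walk on barely supercritical branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Percolate a supercritical Galton-Watson tree with parameter $p$, condition the cluster of the root to be infinite, and map it into $\Zd$ by a centered branching random walk. Van der Hofstad, Hulshof and Nagel proved that the image of simple random walk on the cluster has a Brownian scaling limit as $p$ decreases to $p_c$. We give a short proof that uses no regeneration times. We write the centered drift of the walk as the divergence of an explicit flow with energy $O(p-p_c)$. Reversibility then shows that the walk stays close to a geodesic, and Donsker's theorem along this geodesic gives the limit. The proof also covers unbounded offspring distributions with a finite third moment.
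\end{abstract}
\maketitle

\section{Introduction}

Random walk on a supercritical percolation cluster in $\Zd$ is diffusive \cite{BB07}, while on high-dimensional critical clusters it is subdiffusive \cite{KN09}. The passage between these two behaviors takes place when $p$ is slightly larger than $p_c$. In that regime, Ding, Lubetzky and Peres \cite{DLP12} found the order of the mixing time on the giant component of the random graph, and Gu, Hutchcroft and Li \cite{GHL26} recently studied the diffusivity on high-dimensional lattices.

Van der Hofstad, Hulshof and Nagel \cite{HHN20} treated a mean-field version of the problem, in which the cluster is replaced by a branching random walk (BRW). They obtained a Brownian limit when the number of steps grows and $p\searrow p_c$ at the same time. Most of their proof is devoted to a regeneration structure with moment bounds that are uniform in $p$. In this paper we derive their theorem from a single second moment estimate.

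\subsection{The model and the results}
We use the setting of \cite{HHN20}. Theorem numbers from that paper refer to its arXiv version.
\medskip

\textbf{The percolated tree.}
Let $\xi$ be an offspring variable with factorial moments $m_k:=\mathbf{E}[\xi(\xi-1)\cdots(\xi-k+1)]$. We assume throughout that
\[
m_1>1\qquad\text{and}\qquad m_3<\infty .
\]
Keep each edge of the Galton-Watson tree independently with probability $p$. The cluster $\T$ of the root $\varrho$ is a Galton-Watson tree whose offspring variable $\xi_p$ is binomial with parameters $\xi$ and $p$. We call its law $\mathbf{P}_p$. For $p>p_c:=1/m_1$ we put $\eps:=p-p_c$, and we write $\Pb$ for $\mathbf{P}_p$ conditioned on $|\T|=\infty$.
\medskip

\textbf{The walk and the embedding.}
Given $\T$, let $(X_k)_{k\ge0}$ be simple random walk on $\T$ with $X_0=\varrho$. Independently of the walk, give the edges of $\T$ i.i.d.\ labels with law $D$ on $\Zd$, and let $\varphi(x)$ be the sum of the labels on the path from $\varrho$ to $x$. We write $\Pp$ for the joint law of the tree, the walk and the labels when $\T$ has law $\Pb$.

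\begin{thm}[Scaling limit]\label{thm:main}
Let $d\ge1$. Suppose that $D$ has mean zero and covariance matrix $\Sigma$, and that $\sum_x \e^{c\|x\|}D(x)<\infty$ for some $c>0$. Let $p_n\searrow p_c$ be such that $\e^{\delta\sqrt n}(p_n-p_c)\to\infty$ for every $\delta>0$. Then, under $\mathbb{P}_{p_n}$,
\[
\Big(\sqrt{\tfrac{p_n-p_c}{n}}\,\varphi\big(X_{\lfloor tn(p_n-p_c)^{-3}\rfloor}\big)\Big)_{t\ge0}
\xrightarrow[n\to\infty]{\mathrm{d}}\big((\kappa\Sigma)^{1/2}B_t\big)_{t\ge0},
\qquad \kappa:=\frac{m_1^4}{3m_2},
\]
in the Skorokhod space $\mathcal{D}_{\mathbb{R}^d}[0,\infty)$, where $B$ is a standard Brownian motion in $\mathbb{R}^d$.
\end{thm}

We deduce this from a statement about the walk on the tree alone. Write $\dist$ for the graph distance in $\T$.

\begin{thm}[The walk is close to a geodesic]\label{thm:geo}
There exist $p_d\in(p_c,1)$ and numbers $v=v(p)>0$, with $v(p)/(p-p_c)^2\to\kappa$ as $p\searrow p_c$, such that
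\[
R_N:=\max_{0\le j\le k\le N}\big|\dist(X_j,X_k)-v(k-j)\big|
\]
satisfies
\[
\lim_{K\to\infty}\ \sup_{p\in(p_c,p_d)}\ \sup_{N\ge2}\ \Pp\Big(R_N>K\big(\sqrt{\eps N}+\eps^{-1}\log N\big)\Big)=0 .
\]
\end{thm}

Fixing $p$ and letting $N\to\infty$ shows that $v(p)$ is the speed of the walk, whose existence is due to Lyons, Pemantle and Peres \cite{LPP95}. So we also recover the asymptotics of the speed in \cite[Theorem~1.2]{HHN20}.

\subsection{On the scales in Theorem~\ref{thm:geo}}
The following heuristic is not used in the proofs. Call the union of the bi-infinite paths in $\T$ its \emph{core}. A fraction of order $\eps$ of the steps of the walk cross edges of the core, and these steps produce fluctuations of size $\sqrt{\eps N}$. A fraction of order $\eps^2$ of the steps start where the core branches, and these produce a displacement of order $\eps^2N$. The displacement dominates once $N\gg\eps^{-3}$. The term $\eps^{-1}\log N$ allows for excursions into the finite trees attached to the core.

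\subsection{About the assumptions}
Theorem~\ref{thm:main} is \cite[Theorem~1.1]{HHN20} under slightly weaker hypotheses: there $\xi$ is bounded and $D$ has all exponential moments. The condition on $(p_n)$ is the same. We use it to pay for union bounds over the steps of the walk, and we do not remove it.

\subsection{About the proofs}
For fixed $p$, the distance from the root satisfies a central limit theorem \cite{Piau98}, and regeneration times are the usual tool for such results. To make them work uniformly in $p$, the proof in \cite{HHN20} needs escape probabilities, moments of regeneration distances and times, bounds on the trace of the walk, and a theorem of Neuman and Zheng \cite{NZ17} on subcritical BRW. Related uniform estimates for random conductances appear in \cite{GN24}. None of these is needed here.

Our proof combines two known ideas. The first, from \cite{LPP95}, is that an extra child at the root makes the tree seen from the walker stationary and reversible, so that the speed is the mean drift of the height measured from a fixed end. (See \cite{GH26} for a recent speed formula on unimodular trees.) The second is that, for a reversible chain, the time integral of the divergence of a flow is controlled by the energy of the flow. This goes back to Kipnis and Varadhan \cite{KV86}. We use it through the forward and backward martingales of Lyons and Zheng \cite{LZ88}, in a discrete form similar to that of \cite{NPSS06}.

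The ingredient that we believe to be new is the flow in Lemma~\ref{lem:flow}. It is built by splitting mass equally at each branching, a classical device on trees \cite{LP16}, and its energy is computed by orthogonality. An explicit corrector of a different kind was used by Peres and Zeitouni \cite{PZ08} for the critically biased walk.

The only results we use without proof are Doob's inequality, Donsker's theorem, and the textbook facts on finite Galton-Watson trees stated in Section~\ref{sec:asy}.

\subsection{The structure of the paper}
Sections~\ref{sec:tree} and~\ref{sec:rev} contain the notation and four lemmas. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:geo}, which we prove in Section~\ref{sec:geo}. The flow is constructed in Section~\ref{sec:flow}, and Section~\ref{sec:asy} contains the generating function computations.

\section{Preliminaries: finite and infinite subtrees}\label{sec:tree}

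Constants $c,C$ may change from line to line, but do not depend on $p$ or $N$. Let $\pi_k:=\mathbf{P}(\xi_p=k)$, let $f$ be the generating function of $\xi_p$, let $q=f(q)$ be the extinction probability, and put $s:=1-q$. Write $\mathbf{P}^*_p$ for $\mathbf{P}_p$ conditioned on $|\T|<\infty$.

In an infinite rooted tree, let $Z\ge1$ and $U\ge0$ be the numbers of children of the root whose subtrees are infinite and finite, respectively. Let $S$ be the total number of vertices in these $U$ finite subtrees. Under $\Pb$ and given $(Z,U)$, the branching property shows that the subtrees are independent. The infinite ones have law $\Pb$ and the finite ones have law $\mathbf{P}_p^*$. Define
\begin{equation}\label{e:v}
\beta:=\Pb(Z\ge2),\qquad
v:=\Eb\Big[\frac{Z-1}{Z+1}\Big]\Big/\,\Eb\Big[1+\frac{2S}{Z+1}\Big].
\end{equation}

\begin{lem}[Asymptotics near criticality]\label{lem:asy}
As $p\searrow p_c$,
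\[
\beta\sim m_1\eps,\qquad v\sim\kappa\eps^2,\qquad s=O(\eps),\qquad \Eb[\deg(\varrho)^2]=O(1),
\]
and both $\mathbf{E}_p^*[|\T|^2]$ and $\Eb[S^2]$ are $O(\eps^{-3})$.
\end{lem}

The proof is in Section~\ref{sec:asy}. From now on $p\in(p_c,p_d)$, where $p_d<1$ is so close to $p_c$ that these estimates hold up to constant factors on the whole interval.

For neighbors $x\sim y$ in an infinite tree $\T$, let $\T_{xy}$ be the component of $y$ after the edge $xy$ is deleted, rooted at $y$. We call $\T_{xy}$ and $\T_{yx}$ the \emph{sides} of the edge. Put
\[
b(x):=\#\{y\sim x: |\T_{xy}|=\infty\}\ge1,\qquad g(x):=\frac{(b(x)-2)^+}{\deg(x)}\in[0,1].
\]
An edge is a \emph{core edge} if both its sides are infinite, and $x$ is a \emph{core vertex} if $b(x)\ge2$. The core edges at a core vertex $x$ are exactly the $b(x)$ edges $xy$ with $\T_{xy}$ infinite. Other vertices meet no core edge, and a finite side contains no core vertex. None of these notions depends on the root.

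\section{Preliminaries: reversibility and a flow}\label{sec:rev}

Following \cite{LPP95}, give the root $\xi_p+1$ children, and let all other vertices reproduce as under $\mathbf{P}_p$. This tree is infinite with probability $1-qf(q)=1-q^2$. Let $\Qp$ be the joint law of this tree, conditioned to be infinite, and of simple random walk on it from $\varrho$. In the next lemma, trees with marked vertices are taken up to isomorphism, and the original root is forgotten.

\begin{lem}[Reversibility]\label{lem:rev}
Under $\Qp$ the following hold.
\begin{itemize}
\item[(a)] The sides of $X_0X_1$ are two independent trees with law $\mathbf{P}_p$, conditioned on at least one being infinite. In particular, $X_0X_1$ is a core edge with probability $s^2/(1-q^2)\le s$.
\item[(b)] For all $j,N\ge0$, both $(\T;X_j,\dots,X_{j+N})$ and $(\T;X_N,\dots,X_0)$ have the same law as $(\T;X_0,\dots,X_N)$.
\end{itemize}
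\end{lem}

\begin{proof}
Before conditioning, deleting the edge to a uniformly chosen child of the root leaves two independent trees with law $\mathbf{P}_p$. This gives (a).

For (b), let $(X_{-k})_{k\ge0}$ be a second walk from $\varrho$, independent of the first given $\T$. The law of $(\T;(X_k)_{k\in\mathbb{Z}})$ is invariant under $k\mapsto-k$. By (a), $(\T;X_0,X_1)$ has the same law as $(\T;X_1,X_0)$. Given $(\T,X_0,X_1)$, the paths $(X_{-k})_{k\ge0}$ and $(X_{1+k})_{k\ge0}$ are independent walks from $X_0$ and $X_1$. So the law is also invariant under $k\mapsto1-k$. These two maps generate all shifts and reflections of $\mathbb{Z}$.
\end{proof}

\begin{lem}[Removing the extra child]\label{lem:comp}
For each $L\ge1$ there is a constant $C_L$ such that $\Pp(A)\le C_L\Qp(A)+C/L$ for all events $A$ determined by the tree and the walk.
\end{lem}

\begin{proof}
On $\{\deg(\varrho)=k\}$, the density of $\Pp$ with respect to $\Qp$ is $(1+q)\pi_k/\pi_{k-1}$. If $\pi_k>0$, then $\mathbf{P}(\xi=j)>0$ for some $j\ge k$, so that $\pi_{k-1}\ge\mathbf{P}(\xi=j)p_c^{k-1}(1-p_d)^{j-k+1}$. Hence the density is bounded uniformly in $p$ on $\{\deg(\varrho)\le L\}$. Finally, $\Pp(\deg(\varrho)>L)\le C/L$ by Lemma~\ref{lem:asy}.
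\end{proof}

The function $g$ will turn out to be the drift of the walk. The next lemma, proved in Section~\ref{sec:flow}, is the key to the paper.

\begin{lem}[A flow of small energy]\label{lem:flow}
There is a function $\theta(x,y)=-\theta(y,x)$ on oriented edges, determined by the isomorphism classes of $\T_{xy}$ and $\T_{yx}$, such that
\begin{equation}\label{e:div}
\frac1{\deg(\varrho)}\sum_{y\sim\varrho}\theta(\varrho,y)=g(\varrho)-v\qquad\Qp\text{-a.s.},
\end{equation}
and $\EQ[\theta(X_0,X_1)^2]\le C\eps$.
\end{lem}

\section{The scaling limit: proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section we assume Theorem~\ref{thm:geo}. We work under $\mathbb{P}_{p_n}$, with $\eps=p_n-p_c$ and $v=v(p_n)$, and use the maximum norm on $\mathbb{R}^d$. Since the limit is continuous, it suffices to prove convergence on $[0,t_0]$ for each $t_0>0$. Put $N:=\lceil t_0n\eps^{-3}\rceil$ and $a_n:=n/\eps$. The condition on $(p_n)$ says that $\log(1/\eps)=o(\sqrt n)$. Therefore
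\begin{equation}\label{e:tight}
\log N=o(\sqrt n),\qquad\text{and the sequence }\ \eps R_N/\sqrt n\ \text{ is tight},
\end{equation}
the latter by Theorem~\ref{thm:geo}.
\medskip

\textbf{First step: projecting on a geodesic.}
Let $\varrho=w_0,\dots,w_\ell=X_N$ be the geodesic from $\varrho$ to $X_N$. For $k\le N$, let $w_{j_k}$ be the last vertex that it shares with the geodesic from $\varrho$ to $X_k$. In a tree,
\begin{align*}
2j_k&=\dist(X_0,X_k)+\dist(X_0,X_N)-\dist(X_k,X_N),\\
2\dist(w_{j_k},X_k)&=\dist(X_0,X_k)+\dist(X_k,X_N)-\dist(X_0,X_N).
\end{align*}
By the definition of $R_N$, this gives
\begin{equation}\label{e:proj}
|j_k-vk|\le2R_N\qquad\text{and}\qquad\dist(w_{j_k},X_k)\le2R_N .
\end{equation}
Put $Y_j:=\varphi(w_j)$ for $j\le\ell$, and continue this sequence with fresh independent steps of law $D$. Given $(\T,X)$ the labels are i.i.d., so $Y$ is a random walk with step distribution $D$.
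\medskip

\textbf{Second step: the displacement off the geodesic.}
There are $C_0,\lambda_0>0$ such that every coordinate $\zeta$ of a label satisfies $\mathbf{E}[\e^{\lambda\zeta}]\le\e^{C_0\lambda^2}$ for $|\lambda|\le\lambda_0$. Fix $\eta,K>0$, and condition on a realization of $(\T,X)$ with $R_N\le K\sqrt n/\eps$. By \eqref{e:proj}, each $\varphi(X_k)-Y_{j_k}$ is a sum of at most $2K\sqrt n/\eps$ independent labels. Apply the exponential Markov inequality with $\lambda=\pm\delta\sqrt\eps$, where $\delta:=\eta/(4C_0K)$, and take a union bound. For large $n$, the conditional probability that $\max_{k\le N}\|\varphi(X_k)-Y_{j_k}\|>\eta\sqrt{a_n}$ is at most
\[
2d(N+1)\exp\big(-\delta\eta\sqrt n+2C_0K\delta^2\sqrt n\big)=2d(N+1)\,\e^{-\delta\eta\sqrt n/2}.
\]
This tends to zero by \eqref{e:tight}. Letting $K\to\infty$ and using \eqref{e:tight} again, we obtain
\begin{equation}\label{e:off}
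a_n^{-1/2}\max_{k\le N}\|\varphi(X_k)-Y_{j_k}\|\to0\qquad\text{in probability}.
\end{equation}

\textbf{Third step: the motion along the geodesic.}
By Donsker's theorem \cite{Bil99}, the process $W_n(u):=a_n^{-1/2}Y_{\lfloor a_nu\rfloor}$, $u\ge0$, converges in distribution to $\Sigma^{1/2}B$. Let $k(t):=\lfloor tn\eps^{-3}\rfloor$ and $u_n(t):=j_{k(t)}/a_n$. Since $v/\eps^2\to\kappa$ and $R_N/a_n\to0$ in probability, \eqref{e:proj} gives $\sup_{t\le t_0}|u_n(t)-\kappa t|\to0$ in probability. The limit of $W_n$ is continuous, so
\[
\sup_{t\le t_0}\|W_n(u_n(t))-W_n(\kappa t)\|\to0\qquad\text{in probability}.
\]
As $W_n(u_n(t))=a_n^{-1/2}Y_{j_{k(t)}}$, it follows from \eqref{e:off} that $a_n^{-1/2}\varphi(X_{k(t)})$ has the same limit on $[0,t_0]$ as $W_n(\kappa t)$. This limit is $(\kappa\Sigma)^{1/2}B_t$. \qed

\section{Distances along the walk: proof of Theorem~\ref{thm:geo}}\label{sec:geo}

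We take $v$ as in \eqref{e:v}. By Lemmas~\ref{lem:asy} and~\ref{lem:comp} and Markov's inequality, it suffices to show that
\begin{equation}\label{e:goal}
\EQ[R_N]\le C\big(\sqrt{\eps N}+\eps^{-1}\log N\big),\qquad N\ge2 .
\end{equation}

\textbf{First step: two height functions.}
Choose a ray from $\varrho$ as a function of the tree, for instance the leftmost one. Every vertex $x$ has exactly one neighbor $x^-$ in the direction of the end of this ray, and $\T_{xx^-}$ is infinite. Define $H$ and $h$ by $H(\varrho)=h(\varrho)=0$ and
\[
H(x)-H(x^-)=1,\qquad h(x)-h(x^-)=\mathbf{1}\{xx^-\text{ is a core edge}\}.
\]
From a core vertex $x$, the function $h$ drops by one along $xx^-$ and rises by one along each of the other $b(x)-1$ core edges. It is constant along all other edges. Hence, at every vertex,
\begin{equation}\label{e:drift}
\frac1{\deg(x)}\sum_{y\sim x}\big(h(y)-h(x)\big)=g(x).
\end{equation}

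\textbf{Second step: forward and backward martingales.}
Set
\begin{align*}
M_i&:=h(X_{i+1})-h(X_i)-g(X_i),\\
F_i&:=\theta(X_i,X_{i+1})-g(X_i)+v,\\
F_i^*&:=\theta(X_{i+1},X_i)-g(X_{i+1})+v .
\end{align*}
By Lemma~\ref{lem:rev}(b), the identity \eqref{e:div} holds almost surely at every $X_i$. Together with \eqref{e:drift}, this shows that $(M_i)$ and $(F_i)$ are martingale differences for the filtration generated by $\T$ and the walk. Centering does not increase second moments, so Lemmas~\ref{lem:asy}, \ref{lem:rev} and~\ref{lem:flow} give
\[
\EQ[M_i^2]\le\Qp(X_0X_1\text{ is a core edge})\le C\eps,\qquad
\EQ[F_i^2]\le\EQ[\theta(X_0,X_1)^2]\le C\eps .
\]
By Doob's inequality, the maxima over $k\le N$ of $|\sum_{i<k}M_i|$ and of $|\sum_{i<k}F_i|$ have mean at most $C\sqrt{\eps N}$. The same holds for $|\sum_{i<k}F^*_i|$. Indeed, $(F^*_{N-1},\dots,F^*_0)$ has the law of $(F_0,\dots,F_{N-1})$ by Lemma~\ref{lem:rev}(b), and $\sum_{i<k}F_i^*$ is a difference of two partial sums of this reversed sequence.

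Since $\theta$ is antisymmetric, $F_i+F_i^*=2v-g(X_i)-g(X_{i+1})$. Summing over $i<k$ yields
\[
h(X_k)-vk=\sum_{i<k}\Big(M_i-\frac{F_i+F_i^*}{2}\Big)+\frac{g(X_0)-g(X_k)}2 ,
\]
and therefore
\begin{equation}\label{e:h}
\EQ\Big[\max_{k\le N}|h(X_k)-vk|\Big]\le C\sqrt{\eps N}+1 .
\end{equation}

\textbf{Third step: the distance to the core.}
Let $\dep(x)$ be the distance from $x$ to the set of core vertices. Condition on which sides of $X_0X_1$ are infinite, and choose an infinite one. It has law $\Pb$ by Lemma~\ref{lem:rev}(a). Starting from its root, move to the child with an infinite subtree for as long as there is only one such child. Each vertex reached has at least two such children with conditional probability $\beta$, and it is then a core vertex. Thus $\Qp(\dep(X_0)>r)\le(1-\beta)^r$ for integers $r\ge0$. By stationarity and a union bound,
\begin{equation}\label{e:dep}
\EQ\Big[\max_{k\le N}\dep(X_k)\Big]\le\sum_{r\ge0}\min\{1,(N+1)\e^{-\beta r}\}\le C\eps^{-1}\log N .
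\end{equation}

If $xx^-$ is a core edge, then $\dep(x)=\dep(x^-)=0$. Otherwise the side containing $x$ is finite, so $\dep(x)=\dep(x^-)+1$. Hence $H-h=\dep-\dep(\varrho)$. By \eqref{e:h} and \eqref{e:dep}, the variable
\[
\Gamma:=\max_{k\le N}|H(X_k)-vk|
\]
has mean at most $C(\sqrt{\eps N}+\eps^{-1}\log N)$.
\medskip

\textbf{Fourth step: from heights to distances.}
Let $j\le k\le N$, and let $z$ minimize $H$ on the geodesic from $X_j$ to $X_k$. Every vertex has just one neighbor of smaller height, so
\[
\dist(X_j,X_k)=H(X_j)+H(X_k)-2H(z).
\]
The walk visits $z$ at some time in $[j,k]$, whence $vj-\Gamma\le H(z)\le H(X_j)\le vj+\Gamma$. It follows that $R_N\le4\Gamma$, which proves \eqref{e:goal}. \qed

\section{The flow: proof of Lemma~\ref{lem:flow}}\label{sec:flow}

We first solve a linear equation for functions of an infinite rooted tree $T$, taken up to isomorphism. Write $\|\cdot\|_2$ for the norm of $L^2(\Pb)$, and $L^2_0$ for the subspace of functions with mean zero. Define
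\[
\gamma(T):=\frac{Z-1-v(Z+1+2S)}{Z+1}.
\]
The choice of $v$ in \eqref{e:v} says exactly that $\gamma$ has mean zero. Since $|\gamma|\le\mathbf{1}\{Z\ge2\}+v(1+S)$, Lemma~\ref{lem:asy} gives $\|\gamma\|_2^2\le C(\eps+\eps^4\eps^{-3})\le C\eps$.

For $\phi\in L^2_0$, put $\mathcal{A}\phi(T):=Z^{-1}\sum_{i=1}^Z\phi(T_i)$, where $T_1,\dots,T_Z$ are the infinite subtrees of the children of the root. Given $(Z,S)$, these are i.i.d.\ with law $\Pb$. Hence
\begin{equation}\label{e:A}
\Eb[\mathcal{A}\phi\mid Z,S]=0,\qquad
\|\mathcal{A}\phi\|_2^2=\Eb[1/Z]\,\|\phi\|_2^2\le(1-\beta/2)\|\phi\|_2^2 .
\end{equation}
So $\mathcal{A}$ is a strict contraction of $L_0^2$, and $\psi:=\sum_{k\ge0}\mathcal{A}^k\gamma\in L^2_0$ solves
\begin{equation}\label{e:psi}
\psi=\gamma+\mathcal{A}\psi\qquad\Pb\text{-a.s.}
\end{equation}
As $\gamma$ is a function of $(Z,S)$, it is orthogonal to $\mathcal{A}\psi$ by \eqref{e:A}. Thus $\|\psi\|_2^2\le\|\gamma\|_2^2+(1-\beta/2)\|\psi\|_2^2$, that is,
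\[
\|\psi\|_2^2\le2\|\gamma\|_2^2/\beta\le C .
\]

Now define the antisymmetric function
\[
\theta(x,y):=
\begin{cases}
\psi(\T_{yx})-\psi(\T_{xy})&\text{if $xy$ is a core edge},\\
v\,(2|\T_{xy}|-1)&\text{if $\T_{xy}$ is finite},\\
-v\,(2|\T_{yx}|-1)&\text{if $\T_{yx}$ is finite}.
\end{cases}
\]
By Lemma~\ref{lem:rev}(a), the first edge is either a core edge, whose sides are then independent with law $\Pb$, or it has one finite side, with law $\mathbf{P}_p^*$. So, by Lemma~\ref{lem:asy},
\[
\EQ[\theta(X_0,X_1)^2]\le2s\|\psi\|_2^2+4v^2\,\mathbf{E}_p^*[|\T|^2]\le C\eps .
\]

It remains to check \eqref{e:div}. Write $b=b(\varrho)$. Let $u=\deg(\varrho)-b$ be the number of finite trees among the $\T_{\varrho y}$, and let $w$ be their total size. The corresponding $u$ edges contribute $v(2w-u)$ to $\sum_{y\sim\varrho}\theta(\varrho,y)$.

If $b=1$, the remaining edge $\varrho y$ has $|\T_{y\varrho}|=w+1$, so it contributes $-v(2w+1)$. The total is $-v(u+1)=-v\deg(\varrho)$, as required.

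If $b\ge2$, let $\varrho y_1,\dots,\varrho y_b$ be the core edges. Each tree $\T_{y_i\varrho}$ has $Z=b-1$ and $S=w$. It satisfies \eqref{e:psi} almost surely, by Lemma~\ref{lem:rev}(a) and because $X_1=y_i$ with positive conditional probability. That is,
\[
\psi(\T_{y_i\varrho})=\frac{b-2-v(b+2w)}{b}+\frac1{b-1}\sum_{j\ne i}\psi(\T_{\varrho y_j}).
\]
Summing over $i$ gives $\sum_{i=1}^b\theta(\varrho,y_i)=b-2-v(b+2w)$. The total is $b-2-v(b+u)=b-2-v\deg(\varrho)$, again as required. \qed

\section{Asymptotics near criticality: proof of Lemma~\ref{lem:asy}}\label{sec:asy}

We have $f(z)=\mathbf{E}[(1-p+pz)^\xi]$, so $f'(1)=1+m_1\eps$. Taylor's formula at $1$, applied to $f(q)=q$, gives
\[
f''(z)\,s=2m_1\eps\qquad\text{for some }z\in(q,1).
\]
Since $f''\ge2\pi_2\ge c$ for $p$ near $p_c$, we get $s=O(\eps)$. Consequently $f''$ converges to $\sigma^2:=m_2/m_1^2$ uniformly on $[q,1]$, and $\sigma^2s\sim2m_1\eps$.

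Next, $\Pb(Z=1,U=u)=(u+1)\pi_{u+1}q^u$, so that
\begin{equation}\label{e:Z1}
1-\beta=f'(q),\qquad\Eb[U;Z=1]=qf''(q)\to\sigma^2 .
\end{equation}
By the mean value theorem, $\beta=1-f'(1)+(\sigma^2+o(1))s\sim m_1\eps$.

Among $k$ children, at least $j$ have infinite subtrees with probability at most $(ks)^j$. Hence, for integers $i\ge0$ and $j\ge1$ with $i+j\le3$,
\begin{equation}\label{e:crude}
\Eb[\deg(\varrho)^i;Z\ge j]\le s^{j-1}\mathbf{E}[\xi^{i+j}]=O(\eps^{j-1}).
\end{equation}
In particular, $\Eb[U^2]\le\Eb[\deg(\varrho)^2]=O(1)$.

We now use two classical facts. First, $\mathbf{P}^*_p$ is the Galton-Watson law with generating function $f(qz)/q$ \cite[Section~I.12]{AN72}. Its offspring mean is $f'(q)=1-\beta$, and its offspring variance $\sigma_*^2$ is bounded. Second, the size of such a subcritical tree has mean $1/\beta$ and variance $\sigma_*^2/\beta^3$. Therefore
\[
\mathbf{E}^*_p[|\T|^2]=O(\eps^{-3}),\qquad
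\Eb[S^2]\le\Eb[U^2]\,\mathbf{E}_p^*[|\T|^2]=O(\eps^{-3}),
\]
and $\Eb[S\mid Z,U]=U/\beta$. Finally, \eqref{e:Z1} and \eqref{e:crude} give
\[
\Eb\Big[\frac{Z-1}{Z+1}\Big]=\frac\beta3+O(\eps^2),\qquad
\Eb\Big[1+\frac{2S}{Z+1}\Big]=1+\frac{qf''(q)+O(\eps)}\beta\sim\frac{\sigma^2}\beta .
\]
Thus $v\sim\beta^2/(3\sigma^2)\sim m_1^4\eps^2/(3m_2)=\kappa\eps^2$. \qed

\end{document}
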